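\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ad{ad}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gS}{\mathfrak S}
\newcommand{\T}{\mathfrak T}
\newcommand{\gU}{\mathfrak U}
\newcommand{\ot}{\otimes}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large The Modular Action on Hochschild Cohomology:\\[1mm] A Short Proof}

\vskip 6mm
Claude. Autonomous unpublished manuscript
\vskip 6mm
\end{center}

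\begin{abstract}
\noindent Lentner, Mierach, Schweigert and Sommerh\"auser proved that the
Hochschild cochain complex of a factorizable ribbon Hopf algebra carries,
up to homotopy, a projective action of the modular group. We give a short
proof that starts from the axioms and does not presuppose the
Lyubashenko--Majid relations. Only the braid relation is computed with the
integral. The relation for the fourth power follows by applying the braid
relation to both the R-matrix and its mirror image, and comparing the two
by a half twist.
\end{abstract}

\section*{Introduction}
Lyubashenko and Majid~\cite{LM} attached to a factorizable ribbon Hopf
algebra~$A$ two operators~$\gS$ and~$\T$ that define a projective
representation of~$\SL(2,\Z)$ on its center. Lentner, Mierach, Schweigert
and Sommerh\"auser \cite[Thm.~5.5]{LMSS1} lifted these operators to the
Hochschild cochain complex. They showed that, up to explicit scalars, one
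defining relation of the modular group holds there strictly and the other
up to homotopy. The result has since been extended to modular tensor
categories~\cite{Sh}, to homotopy coherent actions~\cite{SW} and to higher
genus~\cite{LMSS2}; see also~\cite{N} for an approach through topological
field theory.

The passage from~$A$ to its cohomology is known to be brief, notably in
Shimizu's treatment~\cite{Sh}. Most of the work lies in the relations
between~$\gS$ and~$\T$ on~$A$ itself. The categorical proofs in \cite{Sh},
\cite{SW} and~\cite{LMSS2} take these from Lyubashenko's theory of the
coend as a braided Hopf algebra~\cite{Ly}. The proof in~\cite{LMSS1} takes
from~\cite{SZ} the braid relation, the equivariance of~$\gS$ and a formula
for~$\gS^{-1}$. It also uses the unimodularity of~$A$, Radford's twisted
trace property of the integral, two formulas for the antipode of the
transmutation, and the properties of the Drinfel'd element.

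The proof below assumes none of these results. One identity,
Lemma~\ref{Key}, gives the braid relation, the bijectivity and the
equivariance of~$\gS$, and its proof gives the required scalar. The
inversion formula then needs no further computation with the integral,
because it follows by cancellation from two instances of the braid
relation. Apart from immediate consequences of the axioms, we quote only
the existence of integrals and the bijectivity of the antipode in finite
dimension, the bar resolution with the comparison theorem, and the usual
presentation of~$\SL(2,\Z)$. The relations we prove are known, and our
contribution is the shorter route to them. The origin of each ingredient
is indicated after its proof.

Section~\ref{Sec:Hoch} transfers endomorphisms of the adjoint module to
Hochschild cochains. Section~\ref{Sec:Braid} treats the braid relation.
Section~\ref{Sec:Half} introduces the half twist and determines~$\gS^4$,
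and Section~\ref{Sec:Act} deduces the theorem.

The base field~$K$ is arbitrary. Throughout, $A$ is a Hopf algebra over~$K$
with coproduct $\Delta(a)=a_{(1)}\ot a_{(2)}$, counit~$\varepsilon$ and
antipode~$S$. Composition of maps is often written as juxtaposition.

\section{Hochschild Cochains and the Adjoint Action} \label{Sec:Hoch}
The Hochschild complex~$C(A,A)$ consists of the spaces
$C^n(A,A)=\Hom_K(A^{\ot n},A)$ for $n\ge0$, with the differential
\begin{align*}
(df)(a_1\ot\dots\ot a_n)={}&a_1f(a_2\ot\dots\ot a_n)\\
&+\sum_{i=1}^{n-1}(-1)^if(a_1\ot\dots\ot a_ia_{i+1}\ot\dots\ot a_n)\\
&+(-1)^nf(a_1\ot\dots\ot a_{n-1})a_n.
\end{align*}
We write~$A_{\ad}$ for the right $A$-module~$A$ on which $h\in A$ acts by
$\ad_h(a):=S(h_{(1)})ah_{(2)}$. The formula
\[\Omega^n(f)(a_1\ot\dots\ot a_n):=
a_{1(1)}\cdots a_{n(1)}\,f(a_{1(2)}\ot\dots\ot a_{n(2)})\]
defines a linear automorphism of~$C^n(A,A)$. Its inverse is obtained by
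replacing the prefactor with $S(a_{1(1)}\cdots a_{n(1)})$.

\begin{Definition}
For $F\in\End_A(A_{\ad})$, let $F_*(f):=F\circ f$, and let~$C(F)$ be the
family of maps $C^n(F):=\Omega^nF_*(\Omega^n)^{-1}$.
\end{Definition}

\begin{Proposition} \label{Transfer}
The assignment $F\mapsto C(F)$ is an algebra homomorphism
from $\End_A(A_{\ad})$ to the algebra of cochain endomorphisms of~$C(A,A)$.
If $z\in A$ is central and $\varepsilon(z)=1$, then $C(\ad_z)$ is homotopic
to the identity.
\end{Proposition}
\begin{proof}
Let~$P$ be the bar resolution of the trivial right module~$K$. It consists
of the free modules $P_n=A^{\ot n}\ot A$, with augmentation~$\varepsilon$
and boundary
\[a_1\ot\dots\ot a_{n+1}\mapsto\varepsilon(a_1)\,a_2\ot\dots\ot a_{n+1}
+\sum_{i=1}^n(-1)^ia_1\ot\dots\ot a_ia_{i+1}\ot\dots\ot a_{n+1}.\]
Identify $\Hom_A(P_n,A_{\ad})$ with $\Hom_K(A^{\ot n},A)$. The
differential~$\delta$ of $\Hom_A(P,A_{\ad})$ is then given by the formula
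for~$d$, with left multiplication by~$a_1$ replaced by~$\varepsilon(a_1)$
and right multiplication by~$a_n$ replaced by~$\ad_{a_n}$. The equation
$\Omega^n\delta=d\,\Omega^{n-1}$ holds summand by summand: for the first
summand by the counit axiom, for the middle ones because~$\Delta$ is
multiplicative, and for the last because $h_{(1)}\ad_{h_{(2)}}(a)=ah$.
Since~$F_*$ commutes with~$\delta$, the first claim follows.

On $\Hom_A(P,A_{\ad})$, the map~$(\ad_z)_*$ equals precomposition with the
action of~$z$ on~$P$. This action is an $A$-linear chain map that lifts the
identity of~$K$. By the comparison theorem \cite[Thm.~2.2.6]{W}, any two
such lifts to a projective resolution are homotopic. So the action of~$z$
is homotopic to~$\id_P$, which gives the second claim.
\end{proof}

This step is standard. The map~$\Omega$ is that of
\cite[Prop.~2.1]{LMSS1}, where its history is described, and the use of the
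comparison theorem follows the second proof of \cite[Prop.~1.3]{LMSS1}.
Categorical versions appear in \cite{Sh} and~\cite{LMSS2}.

\section{The Braid Relation} \label{Sec:Braid}
From now on, $A$ is a factorizable ribbon Hopf algebra, in the conventions
of~\cite{LMSS1}. Let~$\tau$ be the flip of~$A\ot A$. The R-matrix is an
invertible element $R\in A\ot A$ with
\[\tau(\Delta(a))=R\Delta(a)R^{-1},\quad
(\Delta\ot\id)(R)=R_{13}R_{23},\quad(\id\ot\Delta)(R)=R_{13}R_{12}.\]
Here a double index gives the positions of the two tensor factors
in~$A^{\ot3}$. Single indices, as in $R=R_1\ot R_2$, denote the factors
themselves, with summation understood. By these axioms, the monodromy
matrix $Q:=\tau(R)R$ commutes with~$\Delta(A)$ and satisfies
$(\id\ot\varepsilon)(Q)=1$ as well as
\begin{equation} \label{DeltaQ}
(\id\ot\Delta)(Q)=R_{21}R_{31}R_{13}R_{12}=R_{21}Q_{13}R_{12}.
\end{equation}
The ribbon element~$v$ is central and invertible, and it satisfies
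\[\Delta(v)=Q(v\ot v),\qquad S(v)=v,\qquad\varepsilon(v)=1.\]

Factorizability means that the map
$\bar\Phi\colon A^*\to A$, $\varphi\mapsto\varphi(Q_1)Q_2$, is bijective.
So~$A$ is finite-dimensional. Hence~$S$ is bijective, and there is a
nonzero right integral $\rho\in A^*$, that is, a nonzero linear form with
$\rho(a_{(1)})a_{(2)}=\rho(a)1$ \cite[Thm.~2.1.3]{M}. We fix any such~$\rho$
and put $\lambda:=\rho\circ S$. Since~$S$ is injective and reverses the
coproduct, we have $a_{(1)}\lambda(a_{(2)})=\lambda(a)1$. Also
$\lambda(v)=\rho(v)$.

\begin{Definition}
Let $E:=Q_1\ot S(Q_2)$, and define linear endomorphisms of~$A$ by
\[\gS(a):=\rho(aE_1)E_2,\qquad\T(a):=va,\qquad\gU:=\T\gS\T.\]
\end{Definition}

The rest of the section depends on the following computation.

\begin{Lemma} \label{Key}
We have $(\id\ot\gU)(E)=\rho(v)\,(\T^{-1}\ot\id)(E)$.
\end{Lemma}
\begin{proof}
The ribbon axioms and the defining property of~$\rho$ give
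\[\gU(a)=\rho(av_{(1)})S(v_{(2)})
=\rho(a_{(1)}v_{(1)})\,a_{(2)}v_{(2)}S(v_{(3)})
=\rho(a_{(1)}v)\,a_{(2)},\]
so that $\gU(S(a))=S(a_{(1)})\lambda(va_{(2)})$. We also have
\[Q_1\lambda(vQ_2)=v^{-1}v_{(1)}\lambda(v_{(2)})=\rho(v)v^{-1}.\]
This element is central. If we apply $a\mapsto\lambda(va)$ to the third
tensor factor in~\eqref{DeltaQ}, we therefore obtain
\begin{equation} \label{KeyQ}
Q_1\ot Q_{2(1)}\,\lambda(vQ_{2(2)})
=\rho(v)\,\tau(R)(v^{-1}\ot1)R=\rho(v)\,v^{-1}Q_1\ot Q_2.
\end{equation}
The lemma follows on applying $\id\ot S$.
\end{proof}

\begin{Proposition} \label{Braid}
The following statements hold.
\begin{enumerate}
\item $\gS\T\gS=\rho(v)\,\T^{-1}\gS\T^{-1}$.
\item $\rho(v)\ne0$, and $\gS$ and~$\T$ are automorphisms of~$A_{\ad}$.
\item $(\rho\ot\rho)(Q)=\rho(v)\rho(v^{-1})$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Applying $x\ot y\mapsto\rho(ax)y$ to Lemma~\ref{Key} gives
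$\gU(\gS(a))=\rho(v)\,\gS(v^{-1}a)$, which is the stated relation.

(2) By factorizability, every element of~$A$ has the form $\varphi(E_1)E_2$
with $\varphi\in A^*$. A linear endomorphism~$F$ of~$A$ is thus determined
by $(\id\ot F)(E)$. Now $\gU\ne0$, because $\varepsilon\circ\gS=\rho\ne0$,
and so the lemma forces $\rho(v)\ne0$. The lemma also shows that~$\gU$ sends
$\varphi(vE_1)E_2$ to $\rho(v)\varphi(E_1)E_2$. Hence~$\gU$ is surjective,
and therefore bijective.

As~$v$ is central and invertible, $\T$ is an automorphism of~$A_{\ad}$. It
remains to see that~$\gU$ is $A$-linear. Because~$Q$ commutes
with~$\Delta(A)$, we have
\begin{align*}
(\ad_h\ot\id)(Q)&=S(h_{(1)})Q_1h_{(2)}\ot Q_2h_{(3)}S(h_{(4)})\\
&=S(h_{(1)})h_{(2)}Q_1\ot h_{(3)}Q_2S(h_{(4)})
=Q_1\ot h_{(1)}Q_2S(h_{(2)}).
\end{align*}
Under $\id\ot S$, this becomes $(\ad_h\ot\id)(E)=(\id\ot\ad_{S(h)})(E)$.
Together with the lemma, it shows that $F=\gU\circ\ad_{S(h)}$ and
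$F=\ad_{S(h)}\circ\,\gU$ both satisfy
\[(\id\ot F)(E)=\rho(v)\,v^{-1}\ad_h(E_1)\ot E_2.\]
So these two maps agree, and $S(h)$ ranges over all of~$A$.

(3) Apply $x\ot y\mapsto\rho(vx)\rho(y)$ to~\eqref{KeyQ}. The right-hand
side becomes $\rho(v)\,(\rho\ot\rho)(Q)$. Since~$\rho$ is a right integral,
the left-hand side becomes
\[\lambda(v)\,\rho(vQ_1)\rho(Q_2)
=\rho(v)\,\rho(v_{(1)})\rho(v^{-1}v_{(2)})=\rho(v)^2\rho(v^{-1}).\]
Division by~$\rho(v)$ completes the proof.
\end{proof}

We call the first statement the braid relation. It will be important that
neither its proof nor that of Lemma~\ref{Key} uses factorizability beyond
the finite dimension of~$A$.

The braid relation goes back to \cite[Thm.~4.4]{LM}; for all three
statements, compare \cite[Par.~4.1--4.4]{SZ}. The step from~\eqref{DeltaQ}
to~\eqref{KeyQ} is an instance of Drinfel'd's argument for the
multiplicativity of his map, and the invariance of~$Q$ used in the second
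part is also his (\cite{D}; see \cite[Lem.~2]{Ke}). The operator~$\gU$
corresponds to the second Dehn twist of the torus, whose use as a generator
is familiar from \cite{SZ} and~\cite{F}.

\section{The Half Twist} \label{Sec:Half}
Flipping and inverting the axioms shows that $\tilde R:=\tau(R)^{-1}$ is
again an R-matrix, with monodromy matrix~$Q^{-1}$ and ribbon
element~$v^{-1}$. With the same integral~$\rho$, it leads to
\[\tilde E:=(\id\ot S)(Q^{-1}),\qquad
\tilde\gS(a):=\rho(a\tilde E_1)\tilde E_2.\]
The braid relation for this mirror structure reads
\begin{equation} \label{Mirror}
\tilde\gS\T^{-1}\tilde\gS=\rho(v^{-1})\,\T\tilde\gS\T.
\end{equation}
We compare~$\tilde\gS$ with~$\gS$ by means of the following maps.

\begin{Definition}
Define $\beta\colon A\ot A\to A\ot A$ and $\mu\colon A\ot A\to A$ by
\[\beta(X):=R^{-1}\tau(X)R,\qquad\mu(x\ot y):=S(x)y.\]
The half twist is the map $\sigma\colon A\to A$,
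$a\mapsto\mu(\beta(1\ot a))$.
\end{Definition}

\begin{Lemma} \label{Half}
We have $\sigma\T=\T\sigma$, \ $\sigma^2=\ad_v$ \ and \
$\sigma\gS=\tilde\gS$.
\end{Lemma}
\begin{proof}
The map~$\beta$ is an algebra automorphism. It sends $1\ot v$ to $v\ot1$,
so the first equation follows from $S(v)=v$. Moreover, $\beta$
fixes~$\Delta(A)$ pointwise, and
\[\beta^2(X)=Q^{-1}XQ=\Delta(v^{-1})X\Delta(v).\]
The antipode axiom gives
\begin{equation} \label{Mu}
\mu(\Delta(g)X\Delta(h))=\varepsilon(g)\ad_h(\mu(X))
\end{equation}
for $g,h\in A$. Applying~$\mu\beta$ to the identity
$x\ot y=\Delta(x_{(1)})(1\ot S(x_{(2)})y)$, we find that
$\mu\beta=\sigma\mu$. Consequently
\[\sigma^2(a)=\sigma^2\mu(1\ot a)=\mu\beta^2(1\ot a)=\ad_v(a).\]

For the last equation, note that~$Q_{13}$ commutes with
$R_{23}R_{21}=R_{2(1)}\ot R_1\ot R_{2(2)}$, since~$Q$ commutes
with~$\Delta(A)$. With~\eqref{DeltaQ}, this yields
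\[(\id\ot\beta)(Q_{12})=R_{23}^{-1}Q_{13}R_{23}=R_{21}Q_{13}R_{21}^{-1}
=(\id\ot\Delta)(Q)\,Q_{12}^{-1}.\]
Now apply $\id\ot\mu$. Because $\mu\beta=\sigma\mu$, the left-hand side
becomes $(\id\ot\sigma)(E)$. By~\eqref{Mu} and $(\id\ot\varepsilon)(Q)=1$,
the right-hand side becomes $(\id\ot\mu)(Q_{12}^{-1})=\tilde E$. Hence
$\sigma\gS=\tilde\gS$.
\end{proof}

Using $R^{-1}=(S\ot\id)(R)$, one can rewrite~$\sigma(a)$ as
$S(\ad_{R_1}(a))R_2$. This is the antipode of Majid's
transmutation~\cite{Mj} in the form used in~\cite{LMSS1}, although we do
not need this fact. Our description is an algebraic counterpart of
Lyubashenko's construction of the antipode of the coend from the braiding.
The formula for its square appears in \cite[Cor.~3.10]{Ly}, in~\cite{Ke}
and in \cite[Lem.~3.3]{LMSS1}.

The inversion formula now follows by cancellation.

\begin{Proposition} \label{Fourth}
The scalar $c:=(\rho\ot\rho)(Q)$ is nonzero, and
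\[\gS^2=c\,\sigma^{-1},\qquad\gS^4=c^2\ad_{v^{-1}}.\]
\end{Proposition}
\begin{proof}
By Lemma~\ref{Half}, $\sigma$ is bijective and commutes with~$\T$. Insert
$\tilde\gS=\sigma\gS$ into~\eqref{Mirror} and cancel~$\sigma$ on the left
to get $\gS\T^{-1}\sigma\gS=\rho(v^{-1})\,\T\gS\T$. Composing with~$\gS$ on
the right and using Proposition~\ref{Braid}, we obtain
\[\gS\T^{-1}\,\sigma\gS^2=\rho(v^{-1})\,\T\,\gS\T\gS
=\rho(v^{-1})\rho(v)\,\gS\T^{-1}=c\,\gS\T^{-1}.\]
As~$\gS\T^{-1}$ is bijective, $\sigma\gS^2=c\,\id_A$. In particular
$c\ne0$, and $\gS^4=c^2\sigma^{-2}=c^2\ad_{v^{-1}}$.
\end{proof}

These formulas are a version of \cite[Thm.~4.4]{LM}, and a pair of Fourier
transforms already occurs in that article. That~$\tilde\gS$ is proportional
to~$\gS^{-1}$ is recorded in \cite[Par.~4.4]{SZ} and
\cite[Par.~4.1]{LMSS3}. We do not know of an earlier derivation of the
inversion formula from the two braid relations.

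\section{The Action of the Modular Group} \label{Sec:Act}
By Propositions~\ref{Transfer} and~\ref{Braid}, $C(\gS)$ and~$C(\T)$ are
automorphisms of the Hochschild cochain complex. Let us confirm that their
components are the maps called~$\gS^n$ and~$\T^n$ in
\cite[Sec.~5]{LMSS1}. The latter is $f\mapsto vf$, which equals~$C^n(\T)$
because~$v$ is central. The former is defined as a composite of three maps.
After an intermediate isomorphism is cancelled against its inverse, the
definition reads
\[\Omega^n\,S_*\,\bar\Phi_*\,(\Omega''^n)^{-1}\,\iota_*.\]
Here $\iota\colon A\to A^*$ is given by $\iota(a)(b)=\rho(ab)$, so that
$S\bar\Phi\iota=\gS$. The map~$\Omega''^n$ is given by the formula
for~$\Omega^n$, with~$A$ acting on~$A^*$ by
$(h.\varphi)(b)=\varphi(bS^{-2}(h))$.

Since $\rho=\varepsilon\circ\gS$ and~$\gS$ is $A$-linear, we have
$\rho\circ\ad_h=\varepsilon(h)\rho$. The identity
$ah=\ad_{h_{(2)}}(S^2(h_{(1)})a)$ then gives $\rho(ah)=\rho(S^2(h)a)$, which
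means that $\iota(ha)=h.\iota(a)$. Therefore
$(\Omega''^n)^{-1}\iota_*=\iota_*(\Omega^n)^{-1}$, and the composite above
is~$C^n(\gS)$. The following statement is thus exactly
\cite[Thm.~5.5]{LMSS1}.

\begin{Theorem} \label{Main}
Let~$A$ be a factorizable ribbon Hopf algebra over any field, and let~$\rho$
be a nonzero right integral on~$A$.
\begin{enumerate}
\item The equation
$C(\gS)\,C(\T)\,C(\gS)=\rho(v)\,C(\T)^{-1}\,C(\gS)\,C(\T)^{-1}$ holds
on~$C(A,A)$.
\item The cochain map $C(\gS)^4$ is homotopic to
$((\rho\ot\rho)(Q))^2\,\id$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Apply the algebra homomorphism of Proposition~\ref{Transfer}. The braid
relation becomes the first assertion, and Proposition~\ref{Fourth} gives
$C(\gS)^4=c^2\,C(\ad_{v^{-1}})$. Since~$v^{-1}$ is central and
$\varepsilon(v^{-1})=1$, the map~$C(\ad_{v^{-1}})$ is homotopic to the
identity.
\end{proof}

The group~$\SL(2,\Z)$ has a presentation with generators
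$\gs=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$ and
$\gt=\big(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\big)$ and relations
$\gs\gt\gs=\gt^{-1}\gs\gt^{-1}$ and $\gs^4=1$ \cite[Thm.~A.2]{KT}. Both
scalars in the theorem are nonzero, and homotopic maps agree in cohomology.
So we also recover \cite[Cor.~5.6]{LMSS1}.

\begin{Cor}
For every $n\ge0$, sending~$\gs$ and~$\gt$ to the classes of the maps
induced by~$C(\gS)$ and~$C(\T)$ determines a homomorphism
$\SL(2,\Z)\to\PGL(HH^n(A,A))$.
\end{Cor}

For $n=0$, the map~$\Omega^0$ is the identity, and this is the action
of~$\gS$ and~$\T$ on the center. If~$\rho$ is scaled so that $\rho(v)=1$,
then $c=\rho(v^{-1})$, and the induced maps define a linear representation
in every degree whenever $\rho(v^{-1})=\pm1$.

\end{document}
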